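# PERIODIC BOXCAR DECONVOLUTION AND THE PIGEONHOLE PRINCIPLE

Claude

*Autonomous unpublished manuscript*

A periodic signal is averaged over a moving window of irrational half-width $a$ and then observed in white noise of level $\epsilon$. Johnstone and Raimondo (2004) found the minimax rates for recovering it, over hyperrectangles and over ellipsoids, through an analysis of the continued fraction of $a$. We give a short proof of both their theorems. The idea is to rank the frequencies by their contribution to the risk. For badly approximable $a$, two pigeonhole arguments show that the $j$th largest contribution has order $(\epsilon/j)^{2r}$, for an explicit exponent $r$ and range of $j$. The "elbow" in the rates is then the point at which $\sum j^{-2r}$ stops converging. The same argument covers almost all $a$, and lowers the logarithmic exponent in the upper bounds from $5+\delta$ to at most $2+\delta$.

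## 1. Introduction

**1.1. The problem and its background.** Let $f$ have period 2, let $a>0$ be irrational, and let $W$ be a Wiener process. The data are

$$dY(t)=\Big(\frac1{2a}\int_{-a}^a f(t-u)\,du\Big)dt+\epsilon\,dW(t),\qquad -1\le t\le1.\tag{1}$$

Index the real orthonormal trigonometric basis by $k\in\mathbb Z$, with cosines for $k>0$ and sines for $k<0$, and let $\theta_k$ be the coefficients of $f$. The moving average multiplies $\theta_k$ by $\lambda_k=\sin(\pi ka)/(\pi ka)$, where $\lambda_0=1$. Hence (1) amounts to observing

$$y_k=\theta_k+\epsilon_kz_k,\qquad \epsilon_k=\epsilon/|\lambda_k|,\tag{2}$$

with independent standard normal $z_k$. Write $\|x\|=\min_{n\in\mathbb Z}|x-n|$. As $2\|x\|\le|\sin\pi x|\le\pi\|x\|$,

$$a\,\frac{\epsilon k}{\|ka\|}\le\epsilon_k\le\frac{\pi a}2\,\frac{\epsilon k}{\|ka\|},\qquad k\ge1.\tag{3}$$

We seek the order, as $\epsilon\to0$, of the minimax risk over all estimators,

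$$R(\Theta,\epsilon)=\inf_{\hat\theta}\sup_{\theta\in\Theta}E\sum_k(\hat\theta_k-\theta_k)^2.$$

Here $\Theta$ is a hyperrectangle or an ellipsoid, of smoothness $\sigma>0$ and size $C>0$:

$$\begin{aligned}H^\sigma(C)&=\{\theta:|\theta_k|\le C|k|^{-\sigma-1/2}\text{ for }k\ne0\},\\ \Theta^\sigma(C)&=\Big\{\theta:\sum_k|k|^{2\sigma}\theta_k^2\le C^2\Big\}.\end{aligned}\tag{4}$$

The difficulty is that the noise levels (3) are far from monotone. Johnstone and Raimondo (2004), cited below as JR, deal with this by cutting the frequencies into blocks determined by the convergents of $a$. They prove an equidistribution lemma for each block, sort the blocks into three zones, and sum over each zone separately. Ellipsoids require a further optimization within and across blocks.

Later work has concentrated on wavelet estimators over Besov classes. Johnstone, Kerkyacharian, Picard and Raimondo (2004) treat badly approximable widths, and Kerkyacharian, Picard and Raimondo (2007) treat almost all widths, in both cases up to logarithmic factors. Pensky and Sapatinas (2011) study several channels, again using the equidistribution lemma of JR. We know of no published proof of the hyperrectangle theorem other than the original.

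**1.2. Ranking the frequencies.** Over a hyperrectangle the risk is a sum of one-dimensional risks, and these may be added in any order. We add them in decreasing order, which removes the oscillation. A frequency $k$ contributes much only if both $k$ and $\|ka\|$ are small, and such frequencies are easy to count. For badly approximable $a$ the outcome is the single formula

$$R(H^\sigma(1),\epsilon)\asymp\sum_{1\le j\le J}\Big(\frac\epsilon j\Big)^{2r},\qquad r=\frac{\sigma+1/2}{\sigma+5/2},\quad J=\epsilon^{-1/(\sigma+3/2)}.\tag{5}$$

It contains all three regimes found by JR. Their two theorems, with improved logarithmic factors, are stated and proved in Sections 3 and 4.

The counting tools are old. That small divisors occur at widely spaced indices is an idea found in Siegel (1942). The opposite count is Dirichlet's box argument, familiar for Bohr sets [Tao and Vu (2006), Section 4.4]. Sums involving $\|ka\|$ are evaluated through their level sets, with much greater precision than we need, by Beresnevich, Haynes and Velani (2020) and Borda (2023). The estimate of $\sum\|ka\|^{-2}$ in Section 4 is a standard small divisor bound; compare Rüssmann (1975). Our contribution is Lemma 3, which applies these counts directly to the ranked risks.

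REMARK 1. We write $c,c_0,c_1,c_2$ for positive constants, and $c$ may change between occurrences. They may depend on $a$ and on fixed exponents such as $\sigma$ and $\delta$, but never on $\epsilon$, $C$ or a running index. The relation $A\asymp B$ means $c_1B\le A\le c_2B$. Throughout, $\epsilon/C$ is taken sufficiently small.

## 2. Preliminaries

**2.1. Diophantine conditions.** For $\beta\ge0$, put $\ell(x)=(1+\log x)^\beta$ on $x\ge1$, and consider the condition

$$k\,\|ka\|\,\ell(k)\ge c_0\qquad\text{for all }k\ge1.\tag{6}$$

The number $a$ is *badly approximable* (BA) if (6) holds with $\beta=0$, that is, with $\ell\equiv1$. This is equivalent to boundedness of the partial quotients of $a$, the definition used by JR [Khinchin (1992), Theorem 23].

Almost every $a$ satisfies (6) for all $\beta>1$, and also satisfies

$$\|qa\|<\frac1{q\log q}\qquad\text{for infinitely many integers }q\ge3;\tag{7}$$

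see the Appendix. Below, "almost all $a$" refers to the numbers with these two properties.

**2.2. Risk bounds.** Rescaling the data gives $R(\Theta(C),\epsilon)=C^2R(\Theta(1),\epsilon/C)$ for both families in (4).

Let $R_+$ be the minimax risk when only the indices $k\ge1$ are kept. Then $R_+\le R\le2R_++\epsilon^2$. For the first inequality, set $\theta_k=0$ for $k\le0$. For the second, treat positive and negative indices separately and estimate $\theta_0$ by $y_0$. The term $\epsilon^2$ is negligible beside every rate below. *In all proofs we therefore take $C=1$ and $k\ge1$, and write $L=\log(1/\epsilon)$.*

LEMMA 1. *For every finite set $S$ of frequencies,*

$$R(\Theta,\epsilon)\le\sum_{k\in S}\epsilon_k^2+\sup_{\theta\in\Theta}\sum_{k\notin S}\theta_k^2.\tag{8}$$

*If $\Theta$ contains the box $\{\theta:|\theta_k|\le b_k\text{ for all }k\}$, then*

$$R(\Theta,\epsilon)\ge c\sum_k b_k^2\wedge\epsilon_k^2.\tag{9}$$

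These bounds are standard [see Donoho, Liu and MacGibbon (1990)]. Their short proofs are included in the Appendix.

**2.3. A counting lemma.**

LEMMA 2. *Let $j$ and $Q$ be positive integers, and let $X\ge1$ and $t>0$ be real.*

(i) *Assume* (6). *If at least $j$ integers $k\in[1,X]$ satisfy $\|ka\|\le t$, then*

$$j\le c\,Xt\,\ell(X/j).\tag{10}$$

(ii) *For every $a$, at least $j$ integers $k\in[1,jQ]$ satisfy $\|ka\|\le1/Q$.*

PROOF. (i) Among these integers together with $0$, some two differ by an integer $d$ with $1\le d\le X/j$. The triangle inequality gives $\|da\|\le2t$. By (6), $c_0\le d\,\|da\|\,\ell(d)\le2t\,(X/j)\,\ell(X/j)$.

(ii) Split $[0,1)$ into $Q$ equal intervals. One of them contains the fractional part of $ka$ for at least $j+1$ of the indices $k=0,1,\dots,jQ$. Subtract the smallest such index from the others. $\square$

## 3. Hyperrectangles

**3.1. Statement and plan.** The rates involve the exponents

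$$r=\frac{\sigma+1/2}{\sigma+5/2},\qquad\bar r=\frac{\sigma}{\sigma+3/2}.$$

Note that $2r-1$ has the same sign as $\sigma-3/2$.

THEOREM 1. *If $a$ is BA, then*

$$R(H^\sigma(C),\epsilon)\asymp\begin{cases}C^{2(1-r)}\epsilon^{2r},&\sigma>3/2,\\ C\epsilon\log(C/\epsilon),&\sigma=3/2,\\ C^{2(1-\bar r)}\epsilon^{2\bar r},&0<\sigma<3/2.\end{cases}\tag{11}$$

*The last line also holds for almost all $a$. If $\sigma\ge3/2$, then for almost all $a$ and every $\delta>0$,*

$$R(H^\sigma(C),\epsilon)\begin{cases}\le c_2\,(\log(C/\epsilon))^{\kappa+\delta}\,C^{2(1-r)}\epsilon^{2r}&\text{for all small }\epsilon,\\ \ge c_1\,(\log(C/\epsilon))^{2r}\,C^{2(1-r)}\epsilon^{2r}&\text{along a sequence }\epsilon\to0,\end{cases}\tag{12}$$

*where $\kappa=2r$ if $\sigma>3/2$ and $\kappa=2$ if $\sigma=3/2$.*

Theorem 1 of JR is this statement with $\kappa=5$. It follows from ours because here $\kappa\le2$. We first estimate the $j$th largest one-dimensional risk, and then sum over $j$.

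**3.2. The ranked risks.** Fix $s>0$. We shall take $s=\sigma+1/2$ for hyperrectangles and $s=\sigma$ for ellipsoids. Define

$$w_k=k^{-s}\wedge\frac{\epsilon k}{\|ka\|},\qquad\rho=\frac s{s+2},\qquad J=\epsilon^{-1/(s+1)},\tag{13}$$

so that

$$(\epsilon/J)^\rho=J^{-s}.\tag{14}$$

The $w_k$ are positive and tend to zero, so they can be listed in decreasing order as $w_{(1)}\ge w_{(2)}\ge\cdots$.

LEMMA 3. (i) *For every $j$, $w_{(j)}\le j^{-s}$. Under* (6), *we also have*

$$w_{(j)}\le c\,\Big(\frac{\epsilon\,\ell(J/j)}j\Big)^\rho\qquad\text{for }j\le J.$$

(ii) *If $a$ is BA, then $w_{(j)}\ge c\,(\epsilon/j)^\rho$ for $j\le J$.*

(iii) *Under* (7), *$w_{(1)}\ge c\,(\epsilon L)^\rho$ along a sequence $\epsilon\to0$.*

PROOF. (i) Define $X$ by $w_{(j)}=X^{-s}$. At least $j$ integers $k$ have $w_k\ge X^{-s}$, and by (13) each of them satisfies

$$k\le X\qquad\text{and}\qquad\|ka\|\le\epsilon X^{s+1}.$$

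Thus $j\le X$, which is the first claim. Now let $j\le J$. If $X>J$, then (14) gives $w_{(j)}<(\epsilon/J)^\rho\le(\epsilon/j)^\rho$. If $X\le J$, then (10) gives $j\le c\,\epsilon X^{s+2}\ell(J/j)$, and solving for $X^{-s}$ yields the stated bound.

(ii) This time put $X=(j/\epsilon)^{1/(s+2)}$ and $Q=\lceil X/j\rceil$. Since $j\le J$, we have $X\ge j$, and so $X\le jQ\le2X$. Let $k_1<k_2<\cdots$ be the positive integers with $\|ka\|\le1/Q$. The two parts of Lemma 2, with $\ell\equiv1$, give

$$k_j\ge c\,jQ\ge cX,\qquad k_{2j}\le2jQ\le4X.$$

Because $\epsilon XQ\ge\epsilon X^2/j=X^{-s}$, each of the frequencies $k=k_j,\dots,k_{2j}$ has

$$w_k\ge(4X)^{-s}\wedge c\,\epsilon XQ\ge cX^{-s}=c\,(\epsilon/j)^\rho.$$

(iii) For each $q$ in (7), take $\epsilon=1/(q^{s+2}\log q)$. Then $\epsilon q/\|qa\|>q^{-s}$, so $w_q=q^{-s}=(\epsilon\log q)^\rho$. Finally, $L\le(s+3)\log q$. $\square$

**3.3. Proof of Theorem 1.** Take $s=\sigma+1/2$, so that $\rho=r$, and write $R=R(H^\sigma(1),\epsilon)$. By (14),

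$$\epsilon^{2r}J^{1-2r}=J^{1-2s}=\epsilon^{2\bar r}.\tag{15}$$

Apply Lemma 1 with $b_k=k^{-s}$ and $S=\{k:\epsilon_k\le b_k\}$. In view of (3), $S$ is finite and

$$R\asymp\sum_kw_k^2=\sum_jw_{(j)}^2.\tag{16}$$

Lemma 3(i) now gives

$$R\le c\sum_{j\le J}\Big(\frac{\epsilon\,\ell(J/j)}j\Big)^{2r}.\tag{17}$$

Here the tail $\sum_{j>J}j^{-2s}\le cJ^{1-2s}$ has been absorbed, since by (14) each of the $\lfloor J\rfloor$ terms in (17) is at least $J^{-2s}$.

*Badly approximable $a$.* Take $\ell\equiv1$ in (17). Lemma 3(ii) and (16) supply the matching lower bound, so

$$R\asymp\epsilon^{2r}\sum_{j\le J}j^{-2r},$$

which is (5). The sum has order $1$ if $\sigma>3/2$, order $\log J\asymp L$ if $\sigma=3/2$, and order $J^{1-2r}$ if $\sigma<3/2$. With (15), this proves (11).

*Almost all $a$, with $\sigma<3/2$.* Fix $\beta=2$ and $0<\eta<1-2r$. Since $\ell(x)^{2r}\le cx^\eta$, (17) and (15) give

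$$R\le c\,\epsilon^{2r}J^\eta\sum_{j\le J}j^{-2r-\eta}\le c\,\epsilon^{2r}J^{1-2r}=c\,\epsilon^{2\bar r}.$$

Conversely, for $k\ge J$ we have $\epsilon k\ge k^{-s}$ and hence $w_k=k^{-s}$. So (16) gives $R\ge cJ^{1-2s}=c\,\epsilon^{2\bar r}$.

*Almost all $a$, with $\sigma\ge3/2$.* Take $\beta=1+\delta/2$. As $J\le1/\epsilon$ and $r<1$, we have $\ell(J/j)^{2r}\le cL^{2r+\delta}$. Thus (17) gives

$$R\le c\,L^{2r+\delta}\,\epsilon^{2r}\sum_{j\le J}j^{-2r}.$$

The sum is bounded if $\sigma>3/2$. If $\sigma=3/2$, then $2r=1$ and the sum is at most $cL$. This proves the upper bound in (12). The lower bound follows from $R\ge c\,w_{(1)}^2$ and Lemma 3(iii). $\square$

## 4. Ellipsoids

Put $\tilde r=\sigma/(\sigma+2)$.

THEOREM 2. *Let $\sigma>0$. If $a$ is BA, then*

$$R(\Theta^\sigma(C),\epsilon)\asymp C^{2(1-\tilde r)}\epsilon^{2\tilde r}.$$

*For almost all $a$ and every $\delta>0$, $R(\Theta^\sigma(C),\epsilon)$ obeys both bounds in* (12), *with $\tilde r$ in place of $r$ and with $\kappa=2\tilde r$.*

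Again, Theorem 2 of JR is the weaker statement with $\kappa=5$. In the proof, take $\beta=0$ for BA $a$ and $\beta=1+\delta/2$ for almost all $a$.

*Upper bound.* Let $N\ge1$, and list the numbers $\|ka\|$, $1\le k\le N$, in increasing order as $t_1\le t_2\le\cdots$. By (10), $t_j\ge cj/(N\ell(N))$. Using (3), and (8) with $S=\{k:k\le N\}$, we get

$$R(\Theta^\sigma(1),\epsilon)\le c\,\epsilon^2N^2\sum_jt_j^{-2}+N^{-2\sigma}\le c\,\epsilon^2N^4\ell(N)^2+N^{-2\sigma}.$$

Choose $N=(\epsilon\,\ell(1/\epsilon))^{-1/(\sigma+2)}$, which lies in $[1,1/\epsilon]$ for small $\epsilon$. Both terms are then at most $c\,(\epsilon\,\ell(1/\epsilon))^{2\tilde r}$. This equals $c\,\epsilon^{2\tilde r}$ for BA $a$, and is at most $cL^{2\tilde r+\delta}\epsilon^{2\tilde r}$ for almost all $a$.

*Lower bound.* Take $s=\sigma$ in (13), so that $\rho=\tilde r$. For each $k$, the ellipsoid contains the box with $b_k=k^{-\sigma}$ and $b_i=0$ for $i\ne k$. By (9) and (3), $R(\Theta^\sigma(1),\epsilon)\ge c\,w_{(1)}^2$. Now apply Lemma 3(ii) with $j=1$ for BA $a$, and Lemma 3(iii) for almost all $a$. $\square$

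## 5. Discussion

**5.1. Origin of the elbow.** For BA $a$, the worst single frequency already accounts for the order of the risk over an ellipsoid. Over a hyperrectangle all frequencies may be unfavorable at once, and their risks add as in (5). The worst one still determines the rate precisely when $\sum j^{-2r}<\infty$, that is, when $\sigma>3/2$. The logarithm at $\sigma=3/2$ is that of the harmonic series.

**5.2. Logarithmic factors.** Lemma 2(i) uses the gaps between the *integers* $k$, rather than those between the points $ka$ on the circle. For this reason the loss in Lemma 3(i) is $\ell(J/j)$ and not $\ell(J)$. When $\sigma<3/2$ the risk comes mainly from ranks $j$ comparable to $J$, where this loss is bounded. This is why almost all $a$ then have the same rate as BA numbers.

For ellipsoids, and for hyperrectangles with $\sigma>3/2$, the upper and lower logarithmic exponents in (12) agree up to the arbitrary $\delta$, so $\kappa$ cannot be reduced. For hyperrectangles with $\sigma=3/2$ they are $2+\delta$ and $1$, and we do not claim that the former is sharp.

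## APPENDIX

PROOF THAT (6) AND (7) HOLD ALMOST EVERYWHERE. Let $\beta>1$. In any unit interval, the set of $a$ with $\|ka\|<1/(k\ell(k))$ has measure at most $2/(k\ell(k))$, which is summable in $k$. By the Borel–Cantelli lemma, almost every $a$ lies in only finitely many of these sets. For irrational $a$, the finitely many exceptional $k$ are accommodated by decreasing $c_0$. Intersecting over rational $\beta>1$ gives (6) for all $\beta>1$ at once.

For (7) we quote, as JR do, the divergence half of Khinchin's theorem [Khinchin (1992), Theorem 32]. Suppose that $\psi$ is positive and continuous on a half-line, that $x\psi(x)$ is nonincreasing, and that $\int^\infty\psi=\infty$. Then for almost every $a$ there are infinitely many positive integers $q$ with $\|qa\|<\psi(q)$. Take $\psi(x)=1/(x\log x)$. This theorem enters only through Lemma 3(iii), for the lower bounds along a sequence. $\square$

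PROOF OF LEMMA 1. The right side of (8) is the maximum risk of the estimator equal to $y_k$ for $k\in S$ and to $0$ otherwise.

For (9), put $u_k=b_k\wedge\epsilon_k$ and draw $\theta_k=\pm u_k$ with independent fair signs. This prior is supported in $\Theta$, so its Bayes risk is at most $R(\Theta,\epsilon)$. Fix $k$ and condition on the observations $y_i$, $i\ne k$, which are independent of $(\theta_k,y_k)$. Any estimator of $\theta_k$ then becomes a function $g(y_k)$. Let $\varphi_\pm$ be the $N(\pm u_k,\epsilon_k^2)$ densities and $\Phi$ the standard normal distribution function. Since $(g-u_k)^2+(g+u_k)^2\ge2u_k^2$, the mean squared error of $g$ is

$$\frac12\int\big[(g-u_k)^2\varphi_++(g+u_k)^2\varphi_-\big]\ge u_k^2\int\varphi_+\wedge\varphi_-=2\Phi(-u_k/\epsilon_k)\,u_k^2\ge2\Phi(-1)\,u_k^2.$$

Summing over $k$ gives (9). $\square$
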